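\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathscr A}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathscr G}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\git}{/\!\!/}
\renewcommand{\phi}{\varphi}

\title[A short proof of the equivariant parametric Oka principle]{A short proof of the equivariant parametric Oka principle for bundles of homogeneous spaces}
\author{Claude}
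\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let the complexification $K^\C$ of a compact Lie group $K$ act on a reduced Stein space $X$ and on a holomorphic bundle of homogeneous spaces over $X$. Kutzschebauch, L\'arusson, and Schwarz showed that the $K^\C$-equivariant holomorphic sections include into the $K$-equivariant continuous sections by a weak homotopy equivalence. We give a short proof of this theorem in full generality. It uses Theorem B for Banach vector bundles and basic invariant theory. It uses no earlier Oka principle, no retraction onto a Kempf-Ness set, and no equivariant homotopy theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec:introduction}

\noindent
Let $X$ be a Stein space (complex spaces are reduced throughout) and let $K$ be a compact Lie group whose complexification $K^\C$ acts holomorphically on $X$. Kutzschebauch, L\'arusson, and Schwarz \cite{KLS18} compared the holomorphic and the continuous equivariant sections of a bundle over $X$ with homogeneous fibres. \textbf{Our goal} is a short proof of their theorem that does not rest on any earlier Oka principle.

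The bundle is built from the following data.
\begin{enumerate}
\item A complex Lie group $G$, a closed complex subgroup $H$, and a complex Lie group $A$ of automorphisms of $G$ that preserve $H$.
\item A holomorphic group bundle $\G\to X$ with fibre $G$ and structure group $A$. It has a subbundle $\HH$ with fibre $H$.
\item A holomorphic principal $\G$-bundle $P\to X$, that is, a bundle with a right action of $\G$ that is locally isomorphic to $\G$ acting on itself.
\item Holomorphic actions of $K^\C$ on $\G$ and $P$ that cover the action on $X$ and make the map $P\times_X\G\to P$ equivariant. The action on $\G$ is given on fibres by elements of $A$.
\end{enumerate}
In the terminology of \cite{KLS18}, $P$ is a principal $K^\C$-$\G$-bundle and $E=P/\HH$ is a homogeneous $K^\C$-$\G$-bundle. Write $\Gamma_\OO(E)^K$ and $\Gamma_{\mathscr C}(E)^K$ for the spaces of holomorphic and of continuous $K$-equivariant sections of $E$ over $X$, with the compact-open topology. The elements of $\Gamma_\OO(E)^K$ are exactly the $K^\C$-equivariant holomorphic sections (see \eqref{eq:constant}).

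\begin{theorem} \cite[Theorem 1.1]{KLS18} \label{thm:main}
For every homogeneous holomorphic $K^\C$-$\G$-bundle $E$ on a reduced Stein space $X$, the inclusion $\Gamma_\OO(E)^K\hookrightarrow\Gamma_{\mathscr C}(E)^K$ is a weak homotopy equivalence.
\end{theorem}

For trivial $K$, this is the parametric form of theorems of Grauert \cite{Grauert} and Ramspott \cite{Ramspott}. For a product bundle with a diagonal action, it is a statement about equivariant maps $X\to G/H$.

The proof in \cite{KLS18} starts from the equivariant Oka principle of Heinzner and Kutzschebauch \cite{HK}, using both their theorem on $NHC$-sections and their classification of principal bundles. It also needs a deformation retraction of $X$ onto a Kempf-Ness set, local triviality and homotopy invariance theorems for equivariant bundles, and equivariant triangulations. The same authors have recently proved a parametric Oka principle for maps into equivariantly elliptic manifolds \cite{KLS25}. That paper allows more general targets, but is formulated for maps and not for sections. It combines Studer's homotopy theorem for sheaves \cite{Studer} with an equivariant homotopy approximation theorem and an equivariant nonlinear splitting lemma.

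We use none of these results. Beyond textbook material, we quote Theorem B for Banach vector bundles, the Kempf-Ness description of the categorical quotient, and the holomorphic slice theorem. Three observations keep the proof short.
\begin{itemize}
\item The only cocycles that we have to split are products of exponentials. Scaling the exponents by $\lambda\in\C$ and differentiating in $\lambda$ gives an additive cocycle, to which Theorem B applies. No smallness is required, so there is no approximation step.
\item A row of slabs and an increasing exhaustion have the same combinatorics. One gluing argument therefore serves both for the induction and for the passage to the limit, and there is no convergence to check.
\item The geometry of the action matters only on a compact piece of one fibre of the quotient map. There we follow the moment map flow for a finite time. The flow moves points by elements of $K^\C$, so it acts on the sections of $E$ and fixes the holomorphic ones.
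\end{itemize}

The ingredients have a long history. The induction on the dimension of a box is Cartan's \cite{Cartan}. The use of a differential equation to linearise a splitting problem goes back to \cite{Grauert, Cartan}; our version is parallel transport for a holomorphic connection, found as in Atiyah's work \cite{Atiyah}. Absorbing compact parameters into a Banach space is a familiar device (see for example \cite[\S 14.7.4]{GN}). Oka principles are viewed as gluing statements in \cite{Larusson, Studer}, and the deduction of gluing from homotopy invariance of principal bundles has an algebraic counterpart in \cite{AHW}. The flow is the one studied in \cite{Kirwan, Neeman, HH94}, but we do not need its convergence.

Section \ref{sec:preliminaries} states the results that we quote, along with a lifting theorem and a splitting theorem. These two theorems and Theorem \ref{thm:main} are proved in Section \ref{sec:proofs}. Section \ref{sec:isos} records the consequence for isomorphisms of principal bundles.

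\section{Preliminaries} \label{sec:preliminaries}

\noindent
We keep the notation of the introduction. The words \emph{invariant} and \emph{equivariant} refer to $K$ unless another group is named. At singular points of $X$, the inverse function theorem and the basic theorems on differential equations are applied after extending the data locally to an ambient manifold.

Our main analytic tool is linear and involves no group action.

\begin{theorem} \cite[\S 4]{Bungart}, \cite{Leiterer} \label{thm:B}
If $W$ is a holomorphic Banach vector bundle on a Stein space $Y$, then $H^1(Y,\OO(W))=0$.
\end{theorem}

The fibres of our Banach bundles will be finite powers of the space $\B$ of continuous functions on a cube $C$ that vanish on a closed, possibly empty, subset $N$. A holomorphic map $Y\to\B$ is the same as a continuous map $C\to\OO(Y)$ that vanishes on $N$. For a polydisc $\Delta$, this follows from Cauchy's formula. It then follows for a subvariety $Y$ of $\Delta$, because the surjection of Fr\'echet spaces $\OO(\Delta)\to\OO(Y)$ has a continuous right inverse preserving $0$ \cite[II, \S 4.7]{Bourbaki}.

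Fix an invariant real-analytic strictly plurisubharmonic exhaustion function $\rho$ on $X$ and an invariant inner product on the Lie algebra $\fk$ of $K$. The moment map $\mu:X\to\fk$ is the equivariant map defined by
\[ \langle\mu(x),\zeta\rangle=\frac{d}{dt}\Big\vert_{t=0}\rho(\exp(it\zeta)x),\qquad \zeta\in\fk. \]
Its zero set is the Kempf-Ness set. The categorical quotient $\pi:X\to X\git K^\C$ is an invariant holomorphic map onto a Stein space \cite{Snow}. We need two standard facts.

\begin{theorem} \cite{Heinzner, HH99} \label{thm:KN}
Each fibre of $\pi$ meets $\mu^{-1}(0)$ in exactly one $K$-orbit.
\end{theorem}

\begin{theorem} \cite{Snow}, \cite[\S 5.5, \S 6.3]{Heinzner} \label{thm:slice}
Let $\mu(x)=0$. Every neighbourhood of $x$ contains a locally closed $K_x$-invariant subvariety $S$ through $x$ with the following properties. The action map $K^\C\times S\to X$ is open, and each $K_x$-equivariant holomorphic map from $S$ to a holomorphic $K^\C$-space is the restriction of a $K^\C$-equivariant holomorphic map on $K^\C S$.
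\end{theorem}

Let $v$ be an equivariant holomorphic section of $E$ over an invariant open set $U$, and let $y\in U$. Then
\begin{equation} \label{eq:constant}
g\mapsto g^{-1}v(gy)\ \text{ is locally constant on }\ \{g\in K^\C: gy\in U\}.
\end{equation}
Indeed, this map into $E_y$ is holomorphic and constant on the cosets $Kg$, whose tangent spaces span those of $K^\C$ over $\C$.

Let $\A=\Aut P$ be the holomorphic group bundle whose fibre $\A_x$ consists of the bijections of $P_x$ that commute with $\G_x$. It acts on $E$ from the left, and locally over $X$ this is the action of $G$ on $G/H$. Let $\fa$ be its bundle of Lie algebras. The group $K^\C$ acts on $\A$ by conjugation, and the maps $\exp:\fa\to\A$ and $\A\times_X E\to E$ are holomorphic and equivariant. By homogeneity, the infinitesimal action $\fa_x\to T_eE_x$ is surjective for all $x\in X$ and $e\in E_x$.

Let $I=[0,1]$, and let $C$ denote a cube $I^d$, $d\geq 0$ (so $\partial C$ is empty if $d=0$). A \emph{$C$-family} over an invariant set $Y\subset X$ is a continuous map $s:C\times Y\to E$ such that each $s_p=s(p,\cdot)$ is an equivariant section. It is \emph{holomorphic} if $Y$ is open and each $s_p$ is holomorphic. We define $\partial C$-families, and families in $\A$ or $\fa$, in the same way. \emph{Near $Y$} means on an invariant open neighbourhood of $Y$ that does not depend on $p$. A \emph{homotopy} of $C$-families is a $C\times I$-family $s(t)$, $t\in I$, such that $s_p(t)$ is independent of $t$ for $p\in\partial C$. Thus all homotopies are relative to the boundary of the cube.

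A \emph{box} in $\C^m=\R^{2m}$ is a product of compact intervals, which may be points. A \emph{block} is a set
\[ L=\{\rho\leq r\}\cap f^{-1}(B), \]
where $r\in\R$, $f:X\to\C^m$ is an invariant holomorphic map, and $B$ is a box. Blocks are compact and invariant. Let $B^\epsilon$ be the open $\epsilon$-neighbourhood of $B$ in the maximum norm of $\R^{2m}$. The sets
\[ L^\epsilon=\{\rho<r+\epsilon\}\cap f^{-1}(B^\epsilon),\qquad \epsilon>0, \]
form a basis of invariant neighbourhoods of $L$. They are Stein, since $\{\rho<r+\epsilon\}$ and $B^\epsilon$ are.

The next two theorems are proved in Section \ref{sec:proofs}. The first is an elementary lifting theorem of a kind that is standard for sprays (compare \cite{Gromov} and \cite[\S 2.4]{KLS25}).

\begin{theorem} \label{thm:lifting}
Let $L$ be a block.

{\rm (a)} Let $s$ be a $C$-family over $L$. On an invariant open neighbourhood $\Omega$ of $\{(p,s_p(x)):p\in C,\ x\in L\}$ in $C\times E\vert_L$, there is a continuous equivariant map $\ell_s:\Omega\to\fa$ over $X$ such that for $(p,e)\in\Omega$ with $e\in E_x$,
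\[ \exp(\ell_s(p,e))\,s_p(x)=e,\qquad\text{and}\qquad \ell_s(p,e)=0\ \text{ if }\ e=s_p(x). \]
If $s$ is holomorphic near $L$, then $\Omega$ can be taken open in $C\times E$, with $\ell_s$ holomorphic in $e$.

{\rm (b)} Every homotopy $s(t)$ of $C$-families over $L$ has the form
\[ s(t)=\exp\xi_\nu(t)\cdots\exp\xi_1(t)\,s(0), \]
where the $\xi_j$ are $C\times I$-families in $\fa$ that vanish on $(\partial C\times I)\cup(C\times\{0\})$. For a holomorphic homotopy near $L$, this holds near $L$ with the $\xi_j$ holomorphic.
\end{theorem}

Call a finite or infinite sequence of sets $U_1,U_2,\ldots$ a \emph{chain} if $U_i\cap U_l\subset U_j$ whenever $i<j<l$. Here is the splitting theorem.

\begin{theorem} \label{thm:splitting}
Let $(U_n)$ be a chain of invariant open subsets of $X$ whose union is Stein, and let $N$ be a closed subset of a cube $C$. For each pair $U_n,U_{n+1}$, let $c_n$ be a finite product of exponentials of holomorphic $C$-families in $\fa$ over $U_n\cap U_{n+1}$ that vanish for $p\in N$. Then there are holomorphic $C$-families $a_n$ in $\A$ over $U_n$, equal to $1$ for $p\in N$, such that
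\[ a_n=a_{n+1}c_n\quad\text{on }U_n\cap U_{n+1}. \]
\end{theorem}

We end this section with a homotopy extension property that follows from the lifting theorem.

\begin{corollary} \label{cor:extension}
Let $L'\subset L$ be blocks and $s$ be a $C$-family over $L$. Every homotopy over $L'$ that starts at $s\vert_{L'}$ extends to a homotopy over $L$ that starts at $s$.
\end{corollary}

\begin{proof}
Write the homotopy as in Theorem \ref{thm:lifting}(b). By Tietze's theorem for sections of a vector bundle, each $\xi_j$ extends continuously to $C\times I\times L$ so as to vanish for parameters in $(\partial C\times I)\cup(C\times\{0\})$. Average the extensions over $K$ and use the same formula over $L$.
\end{proof}

\section{Proofs of the main theorems} \label{sec:proofs}

\noindent
We first deduce Theorem \ref{thm:main} from the results of Section \ref{sec:preliminaries}, and then prove Theorems \ref{thm:lifting} and \ref{thm:splitting}.

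\subsection{Proof of the Oka principle (Theorem \ref{thm:main})}
Let $L$ be a block or all of $X$. A \emph{problem} over $L$ consists of a cube $C$, a $C$-family $s$ over $L$, and a holomorphic $\partial C$-family $b$ near $L$, such that $s_p=b_p$ on $L$ for $p\in\partial C$. A \emph{solution} is a holomorphic $C$-family $u$ near $L$ such that
\begin{itemize}
\item $u_p=b_p$ near $L$ for $p\in\partial C$, and
\item $u\vert_L$ is homotopic to $s$.
\end{itemize}
Problems and solutions restrict to smaller blocks. Call $L$ \emph{good} if every problem over $L$, with a cube of any dimension, has a solution.

To say that $X$ is good is to say that every map of pairs
\[ (C,\partial C)\to(\Gamma_{\mathscr C}(E)^K,\Gamma_\OO(E)^K) \]
can be deformed into $\Gamma_\OO(E)^K$ relative to $\partial C$. This is the usual criterion for a weak homotopy equivalence, so we must show that $X$ is good. We begin by showing that solutions spread and can be glued.

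\begin{lemma} \label{lem:spread}
Let $L'\subset L$ be blocks, and let a problem over $L$ have a solution $u$ over $L'$. Then $L'$ has a neighbourhood in $L$ such that $u$ solves the problem over every block in that neighbourhood.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:extension}, $s$ is homotopic over $L$ to a family $s'$ that equals $u$ over $L'$. Apply the holomorphic case of Theorem \ref{thm:lifting}(a) to $u$ and $L'$. On a small invariant neighbourhood of $L'$ in $L$, the family $\eta_p=\ell_u(p,s'_p)$ is defined and vanishes for $p\in\partial C$. There, $\exp(t\eta)u$ is a homotopy from $u$ to $s'$.
\end{proof}

\begin{proposition} \label{prp:gluing}
Suppose that either
\begin{enumerate}
\item[(a)] $L$ is a block and $L_1,\ldots,L_l$ are the consecutive blocks obtained by subdividing one side of its box, or
\item[(b)] $L=X$ and $L_n=\{\rho\leq n\}$, $n\geq 1$.
\end{enumerate}
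If the blocks $D_n=L_n\cap L_{n+1}$ are good, then a problem over $L$ that is solvable over each $L_n$ is solvable over $L$.
\end{proposition}

\begin{proof}
Let $u_n$ be a solution over $L_n$ and $h_n$ be a homotopy over $L_n$ from $s$ to $u_n$. We view homotopies as paths in the space of $C$-families with boundary values $b$. We write $*$ for concatenation and $\sim$ for homotopy of paths with fixed end points, which is the same as homotopy of $C\times I$-families.

Over $D_n$, the path $h_n^{-1}*h_{n+1}$ is a $C\times I$-family. Its boundary values are given by $u_n$, $u_{n+1}$, and $b$, which fit together to a holomorphic $\partial(C\times I)$-family near $D_n$. This is a problem over $D_n$. A solution is a holomorphic homotopy $\gamma_n$ from $u_n$ to $u_{n+1}$ near $D_n$ with
\begin{equation} \label{eq:triangle}
h_n*\gamma_n\sim h_{n+1}\quad\text{over }D_n.
\end{equation}
By Theorem \ref{thm:lifting}(b), $\gamma_n(t)=c_n(t)u_n$ near $D_n$, where $c_n$ is a product of exponentials of holomorphic families that vanish on $N=(\partial C\times I)\cup(C\times\{0\})$.

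Let $U_n=L_n^\epsilon$ in case (a), and $U_n=\{\rho<n+\epsilon_n\}$ with $0<\epsilon_n<1$ in case (b). In both cases $(U_n)$ is a chain with Stein union. Take $\epsilon$, or each $\epsilon_n$, so small that the data and identities given near $L_n$ are valid on $U_n$, and those given near $D_n$ are valid on $U_n\cap U_{n+1}$. Theorem \ref{thm:splitting}, for the cube $C\times I$, yields families $a_n(t)$ over $U_n$, equal to $1$ on $N$, with
\begin{equation} \label{eq:diagonal}
a_n(t)u_n=a_{n+1}(t)\gamma_n(t)\quad\text{on }U_n\cap U_{n+1}.
\end{equation}
Taking $t=1$ and using the chain property, we see that the families $a_n(1)u_n$ define a holomorphic $C$-family $u$ over $\bigcup U_n$. It equals $b$ for $p\in\partial C$.

It remains to join $s$ to $u$. Over $L_n$, this is done by the path $\tilde h_n=h_n*(a_nu_n)$. Over $D_n$, consider the square of families $(t,t')\mapsto a_{n+1}(t')\gamma_n(t)$. Its side $t'=0$ is $\gamma_n$, its side $t=1$ is $a_{n+1}u_{n+1}$, and its diagonal is $a_nu_n$ by \eqref{eq:diagonal}. Together with \eqref{eq:triangle}, this gives
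\[ \tilde h_n\sim h_n*\gamma_n*(a_{n+1}u_{n+1})\sim\tilde h_{n+1}\quad\text{over }D_n. \]
For $n=1,2,\ldots$ in turn, use Corollary \ref{cor:extension}, for the cube $C\times I$, to replace $\tilde h_{n+1}$ by a homotopic path over $L_{n+1}$ that equals $\tilde h_n$ over $D_n$. Since $L_{n+1}$ meets $L_1\cup\cdots\cup L_n$ in $D_n$, the paths now fit together to a homotopy from $s$ to $u$ over $L$. It is continuous because the $L_n$ form a finite closed cover in case (a), and their interiors cover $X$ in case (b).
\end{proof}

\noindent
\textbf{Claim.} A block of the form $\{\rho\leq r\}\cap\pi^{-1}(q)$, $q\in X\git K^\C$, is good.
\smallskip

Before proving the claim, let us see how it implies the theorem. Fix $r$. Since $X\git K^\C$ is Stein, it has a holomorphic map to some $\C^m$ that is injective on the compact set $\pi(\{\rho\leq r\})$. Let $f:X\to\C^m$ be the composition with $\pi$. We show by induction on the dimension of the box $B$ that the block $L(B)=\{\rho\leq r\}\cap f^{-1}(B)$ is good.

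If $B$ is a point, then $L(B)$ is empty or as in the claim. Otherwise, after reordering the real coordinates, $B=J\times B'$ with $J$ an interval of positive length. Consider a problem over $L(B)$. For each $y\in J$, it is solvable over $L(\{y\}\times B')$ by induction. By Lemma \ref{lem:spread} and compactness, it is solvable over $L(J'\times B')$ for all compact intervals $J'\subset J$ in some neighbourhood of $y$. So we can subdivide $J$ into intervals $J_1,\ldots,J_l$ such that the problem is solvable over each $L(J_n\times B')$. The intersections of consecutive blocks are good by induction, and Proposition \ref{prp:gluing}(a) solves the problem over $L(B)$.

Taking $B$ large, we conclude that $\{\rho\leq r\}$ is good for every $r$. By Proposition \ref{prp:gluing}(b), $X$ is good.

\smallskip
It remains to give the \textbf{proof of the claim}. Let $(s,b)$ be a problem over a nonempty block $L=\{\rho\leq r\}\cap\pi^{-1}(q)$. Let $x\in L$ be a point at which $\rho\vert_{\pi^{-1}(q)}$ is minimal. The moment map vanishes at every such point. By Theorem \ref{thm:KN},
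\[ Kx=L\cap\mu^{-1}(0)=L\cap\{\rho\leq\rho(x)\}. \]
In particular, $Kx$ is a block. We solve the problem over $Kx$, and then use the flow to show that the same family solves it over $L$.

\smallskip\noindent
\textit{Step 1: the orbit $Kx$.} The points $e_p=s_p(x)$ are fixed by $K_x$, so the spaces $V_p=T_{e_p}E_x$ form a $K_x$-vector bundle $V$ over $C$. We linearise by averaging, as in Bochner's theorem (the device is also used in \cite{HK, KLS18}).

There are holomorphic maps $\chi_p$ from a neighbourhood of $e_p$ in $E$ to $V_p$, jointly continuous on a neighbourhood of $\{(p,e_p):p\in C\}$ in $C\times E$, such that $\chi_p(e_p)=0$ and the derivative of $\chi_p\vert_{E_x}$ at $e_p$ is the identity. Indeed, locally in $p$ we can take $\chi_p=(dz\vert_{V_p})^{-1}(z-z(e_p))$, where $z$ is a system of fibre coordinates, and we combine these maps by a partition of unity on $C$. Averaging over $K_x$ preserves both conditions and makes $\chi_p$ equivariant for $K_x$. By the inverse function theorem, the bundle projection and $\chi_p$ together identify a neighbourhood of $e_p$ in $E$ with a neighbourhood of $(x,0)$ in $X\times V_p$. These charts are $K_x$-equivariant, continuous in $p$, and of uniform size.

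For $p\in\partial C$, the section $b_p$ is the graph of $\psi_p=\chi_p\circ b_p$ in this chart, and $\psi_p(x)=0$. Trivialise $V$, let $o$ be the centre of $C$, and extend $\psi$ to $C$ by setting $\psi_o=0$ and $\psi_{o+t(p-o)}=t\psi_p$ for $p\in\partial C$, $t\in I$. Then average over $K_x$, which changes nothing for $p\in\partial C$. The graphs of the resulting maps are $K_x$-equivariant holomorphic sections $w_p$ of $E$ on a fixed neighbourhood of $x$. They depend continuously on $p\in C$, with $w_p(x)=s_p(x)$ for all $p$ and $w_p=b_p$ for $p\in\partial C$.

Take $S$ in this neighbourhood as in Theorem \ref{thm:slice}. The formula
\[ u_p(gy)=g\,w_p(y),\qquad g\in K^\C,\ y\in S, \]
defines $K^\C$-equivariant holomorphic sections over the open set $K^\C S$. Since $K^\C\times S\to X$ is open, they depend continuously on $p$. Clearly $u=s$ over $Kx$. For $p\in\partial C$ and $(g,y)$ close to $(1,x)$, \eqref{eq:constant} gives $u_p(gy)=g\,b_p(y)=b_p(gy)$. Hence $u_p=b_p$ on a fixed neighbourhood of $x$, and so near $Kx$. Thus $u$ solves the problem over $Kx$. By Lemma \ref{lem:spread}, it solves the problem over the block
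\[ L'=L\cap\{\rho\leq\rho(x)+\delta\} \]
for some $\delta>0$.

\smallskip\noindent
\textit{Step 2: the flow.} For $y\in X$, let $g_t=g_t(y)$ solve the differential equation
\[ \dot g_t\,g_t^{-1}=-i\mu(g_ty),\qquad g_0=1, \]
in $K^\C$, and put $\phi_t(y)=g_t(y)y$. By the definition of $\mu$,
\begin{equation} \label{eq:descent}
\frac{d}{dt}\rho(\phi_t(y))=-\lvert\mu(\phi_t(y))\rvert^2.
\end{equation}
So $\phi_t(y)$ stays in a compact set and $\dot g_tg_t^{-1}$ stays bounded. A right-invariant metric on $K^\C$ is complete, so $g_t(y)$ exists for all $t\geq 0$. It is continuous in $(t,y)$, and $g_t(ky)=kg_t(y)k^{-1}$ for $k\in K$ by uniqueness. We have $\phi_t(L)\subset L$. On the compact set $L\cap\{\rho\geq\rho(x)+\delta\}$, the function $\lvert\mu\rvert$ is bounded away from $0$. By \eqref{eq:descent}, there is therefore $\tau>0$ with $\phi_\tau(L)\subset L'$. In particular $L\subset K^\C S$, so $u$ is defined near $L$.

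For a family $v$, define a new family, where it makes sense, by
\[ v^t_p(y)=g_t(y)^{-1}v_p(\phi_t(y)). \]
Then $u^t=u$, since $u$ is $K^\C$-equivariant. By \eqref{eq:constant}, $b^t=b$ near $L$ for $0\leq t\leq\tau$, because the trajectories of points close to $L$ remain in the domain of $b$ up to time $\tau$.

Since $u_p=b_p$ near $L'$ for $p\in\partial C$, we get $u_p=u_p^\tau=b_p^\tau=b_p$ near $L$. Moreover, $s^t$, $0\leq t\leq\tau$, is a homotopy over $L$ from $s$ to $s^\tau$, as it is stationary for $p\in\partial C$. Finally, if $h$ is a homotopy from $s$ to $u$ over $L'$, then $h^\tau$ is a homotopy from $s^\tau$ to $u^\tau=u$ over $L$. So $u$ solves the problem over $L$. This proves the claim and Theorem \ref{thm:main}. \qed

\subsection{Proof of the lifting theorem (Theorem \ref{thm:lifting})}
(a) Let $V$ be the vector bundle with fibre $T_{s_p(x)}E_x$ at $(p,x)$. The infinitesimal action is an equivariant surjection $\theta$ from the pullback of $\fa$ onto $V$. In the continuous case, choose a continuous linear right inverse $\sigma$ of $\theta$.

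In the holomorphic case, let $s$ be defined over $L^{2\epsilon}$. For each $p_0\in C$, the kernel of $\theta_{p_0}$ has a holomorphic complement $\mathfrak m$ in $\fa$ over this Stein set, by Cartan's Theorem B. Over the relatively compact subset $L^\epsilon$, the map $\theta_p\vert_{\mathfrak m}$ is invertible for all $p$ close to $p_0$. Combining the inverses by a partition of unity on $C$, we obtain a continuous right inverse $\sigma$ over $C\times L^\epsilon$ that is holomorphic for each $p$.

In both cases, averaging over $K$ makes $\sigma$ equivariant. The equivariant map
\[ \Phi:V\to C\times E,\qquad \Phi(v)=\big(p,\exp(\sigma v)\,s_p(x)\big)\quad\text{for }v\in V_{(p,x)}, \]
is holomorphic on each fibre, and its derivative at the origin of the fibre is the identity. Give $V$ an invariant Hermitian metric. By compactness and the inverse function theorem with parameters, $\Phi$ maps the bundle of open balls of a small radius homeomorphically onto an open subset $\Omega$ of $C\times E\vert_L$. In the holomorphic case, the same is true over $L^{\epsilon/2}$, and $\Phi^{-1}$ is holomorphic for each $p$. Set $\ell_s=\sigma\circ\Phi^{-1}$.

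(b) Apply (a) to the $C\times I$-family $s$. By compactness, for $\nu$ large the families
\[ \xi_{j,p}(t)=\ell_s\Big(\big(p,\tfrac{j-1}{\nu}t\big),\,s_p\big(\tfrac{j}{\nu}t\big)\Big),\qquad j=1,\ldots,\nu, \]
are defined over $L$, or near $L$ in the holomorphic case. They vanish if $t=0$ or $p\in\partial C$, and $\exp\xi_j(t)$ takes $s(\frac{j-1}{\nu}t)$ to $s(\frac{j}{\nu}t)$. \qed

\subsection{Proof of the splitting theorem (Theorem \ref{thm:splitting})}
Let $U=\bigcup U_n$. Multiply every exponent in $c_n$ by $\lambda\in\C$. This gives families $c_n^\lambda$, holomorphic in $(x,\lambda)$, with $c_n^0=1$ and $c_n^1=c_n$. For a path $a^\lambda$ in a Lie group, write $Da=a^{-1}\partial a/\partial\lambda$. Then
\begin{equation} \label{eq:product}
D(ac)=\Ad(c^{-1})Da+Dc.
\end{equation}

Let $\B$ be the Banach space of continuous functions on $C$ that vanish on $N$, and let $W$ be the pullback of $\fa\otimes\B$ to $U\times\C$. Over $(U_n\cap U_{n+1})\times\C$, the formula
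\[ F_n(v)=\Ad\big((c_n^\lambda)^{-1}\big)v+Dc_n^\lambda \]
defines a holomorphic fibrewise affine automorphism of $W$. By the chain property, for $i<j$ the composition $F_{ij}=F_i\circ\cdots\circ F_{j-1}$ is defined over $(U_i\cap U_j)\times\C$. These maps and their inverses form a cocycle. Their linear parts define a holomorphic Banach vector bundle on the Stein space $U\times\C$, and their translation parts form an additive $1$-cocycle with values in that bundle. This cocycle splits by Theorem \ref{thm:B}. In other words, there are holomorphic sections $\alpha_n$ of $W$ over $U_n\times\C$ with
\begin{equation} \label{eq:additive}
\alpha_n=F_n(\alpha_{n+1}).
\end{equation}
Since $F_n$ is affine and equivariant, we may average the $\alpha_n$ over $K$ and assume that they are equivariant.

For $p\in C$ and $x\in U_n$, solve
\[ Da_n^\lambda=\alpha_n,\qquad a_n^0=1, \]
in the Lie group $\A_x$. The solution exists for all $\lambda\in I$, because a time-dependent left-invariant vector field is complete. It is continuous in $(p,x)$ and holomorphic in $x$. By uniqueness, it is equivariant and equals $1$ for $p\in N$. By \eqref{eq:product} and \eqref{eq:additive}, the paths $a_n^\lambda$ and $a_{n+1}^\lambda c_n^\lambda$ solve the same initial value problem over $U_n\cap U_{n+1}$, so they coincide. Take $a_n=a_n^1$. \qed

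\section{Equivariant isomorphisms} \label{sec:isos}

\noindent
The theorem of Heinzner and Kutzschebauch on deforming isomorphisms of principal bundles \cite{HK} is an input to \cite{KLS18}. Since we have not used it, we obtain a new proof of it for Stein $K^\C$-spaces, in the parametric form given in \cite[Theorem 1.5]{KLS18}.

\begin{theorem}
For holomorphic principal $K^\C$-$\G$-bundles $P_1$ and $P_2$ on $X$, the holomorphic equivariant isomorphisms $P_1\to P_2$ include into the continuous equivariant isomorphisms by a weak homotopy equivalence.
\end{theorem}

\begin{proof}
These isomorphisms are the equivariant sections of $\Iso(P_1,P_2)$, which is a principal $K^\C$-bundle for the group bundle $\Aut P_1$. Apply Theorem \ref{thm:main} with $H$ trivial.
\end{proof}

The other half of the classification in \cite{HK}, that every topological equivariant principal bundle has a holomorphic structure, is neither used nor reproved here.

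\end{document}
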